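\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\R{\mathcal R}
\def\bpi{\boldsymbol\pi}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\n{\mathfrak n}
\def\fP{\mathfrak P}
\def\eps{\varepsilon}
\def\vp{\varpi}
\def\pa{\partial}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\spec}{Spec}

\begin{document}
\title{Periods and Stokes relations between rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

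\begin{abstract}
Ayoub presented the ring of formal periods by algebraic functions on cubes, with the Stokes formula as the only relation. We show that once $\pi$ is inverted, rational functions are enough, both as integrands and as primitives. Thus the Kontsevich--Zagier conjecture for formal periods is equivalent to a statement about rational functions with rational coefficients.

For power series we obtain an unconditional result: every linear identity between constant terms or diagonals of rational series follows from the Stokes formula applied to rational series.
\end{abstract}
\maketitle

\section{Introduction}
Put $k=\Q(i)$ and $\square^n=[0,1]^n$. In the statements about power series, $k$ may be any field of characteristic zero.

Kontsevich and Zagier \cite{KZ} define periods as integrals of rational functions. They conjecture that all relations between periods follow from additivity, change of variables and the Stokes formula. In these rules, algebraic functions and semi-algebraic domains are allowed. Ayoub \cite{Ay14,Ay15} found a form of the conjecture in which all domains are cubes and the Stokes formula is the only rule. The geometry is then carried entirely by the algebraic functions.

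This paper answers the question whether the algebraic functions can be removed as well. It is classical that $2\pi i$ times an algebraic function is locally a contour integral of a rational function. The difficulty lies in the relations, since a proof of an identity between two rational integrals may pass through arbitrary algebraic varieties. We show that there is a contour integral which is canonical modulo rational Stokes relations. It can therefore be applied to a whole proof.

\begin{definition}
Let $\A_n$ be the ring of germs along $\square^n\subset\C^n$ of holomorphic functions which are algebraic over $k(x_1,\dots,x_n)$. Let $\R_n\subset\A_n$ consist of the fractions $P/Q$, where $P,Q\in k[x_1,\dots,x_n]$ and $Q$ has no zeros on $\square^n$. Put $\A=\bigcup\A_n$, $\R=\bigcup\R_n$ and
$$S_j(g)=\pa_jg-g|_{x_j=1}+g|_{x_j=0}.$$
For $\mathcal O\in\{\A,\R\}$ define $P(\mathcal O)=\mathcal O/\sum_jS_j(\mathcal O)$.
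\end{definition}

Multiplication of functions in disjoint variables makes $P(\mathcal O)$ a commutative ring, and integration over the cube is a homomorphism $P(\mathcal O)\to\C$. We write $\bpi$ for the class of $4/(1+x_1^2)$ and $\iota\colon P(\R)\to P(\A)$ for the obvious map.

The ring $P(\A)$ is Ayoub's ring of effective periods (Lemma \ref{l:disc}). Its localization $P(\A)[\bpi^{-1}]$ is the ring of formal periods of Kontsevich and Nori \cite{Ay14,CG,HM}. By \emph{the period conjecture} we mean the injectivity of $P(\A)[\bpi^{-1}]\to\C$.

\subsection{The main results}

\begin{theorem}\label{t:main}
There is a $k$-linear map $\rho\colon P(\A)\to P(\R)$ such that $\rho\circ\iota$ and $\iota\circ\rho$ are both multiplication by $2i\bpi$. Hence the kernel and the cokernel of $\iota$ are killed by $\bpi$, and
$$P(\R)[\bpi^{-1}]\cong P(\A)[\bpi^{-1}].$$
\end{theorem}

\begin{corollary}\label{c:KZ}
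The period conjecture is equivalent to the following statement. If $f\in\Q(x_1,\dots,x_n)$ has no poles on $\square^n$ and $\int_{\square^n}f=0$, then there are $r\geq0$, $N\geq n+r$ and functions $g_j\in\Q(x_1,\dots,x_N)$ without poles on $\square^N$ such that
$$\frac{f}{(1+x_{n+1}^2)\cdots(1+x_{n+r}^2)}=\sum_{j=1}^NS_j(g_j).$$
If integration is injective already on $P(\A)$, then one can always take $r=1$.
\end{corollary}

The localization in Theorem \ref{t:main} cannot be omitted:

\begin{proposition}\label{p:sqrt}
The class of $\sqrt2$ does not lie in the image of $\iota$.
\end{proposition}

We do not prove the period conjecture itself, and we do not know whether $\iota$ is injective. For power series neither problem arises. Put
$$C=k[z_1,\dots,z_m,t_1^{\pm1},\dots,t_n^{\pm1}].$$
A series $F\in C((\vp))$ is \emph{algebraic} if it is algebraic over the fraction field of $C[\vp]$. It is \emph{rational} if $F=\vp^{-a}P/Q$ with $P\in C[\vp]$ and $Q\in1+\vp C[\vp]$. Define $\int F\in k((\vp))$ coefficientwise, by integrating each $z_j$ from $0$ to $1$ and taking the constant term in each $t_j$. The operators $S_j$ now refer to the variables $z_j$.

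\begin{theorem}\label{t:series}
Let $F$ be a rational series. Then $\int F=0$ if and only if, after increasing $m$ and $n$, there are rational series $G_j,H_j$ with
\begin{equation}\label{e:cert}
F=\sum_jS_j(G_j)+\sum_jt_j\frac{\pa H_j}{\pa t_j}.
\end{equation}
\end{theorem}

For example, suppose that $a,b$ are Laurent polynomials such that $a^r$ and $b^r$ have the same constant term for all $r$. Then $(1-\vp a)^{-1}-(1-\vp b)^{-1}$ has a rational certificate \eqref{e:cert}. The diagonal of a rational power series $R(x_0,\dots,x_n)$, evaluated at $\vp^{n+1}$, is
$$\int R\bigl(\vp/(t_1\cdots t_n),\vp t_1,\dots,\vp t_n\bigr).$$
So the theorem covers all linear identities between diagonals. By \cite{BLS}, these are the same as linear identities between multiple binomial sums.

Creative telescoping \cite{WZ,BLS} proves such an identity by finding a differential equation or a recurrence and then checking initial values. In \eqref{e:cert} neither step remains, but new variables are needed. For instance, $F=\vp t/(1-\vp t)$ is not of the form $t\pa_tH$ with $H$ rational, while
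$$F=t\pa_t\frac{\vp t}{1-z\vp t}-S_z\left(\frac{z\vp t}{1-z\vp t}\right).$$

Theorem \ref{t:series} with algebraic $G_j,H_j$ is due to Ayoub \cite{Ay19}, and our proof uses his result. Other reductions of periods and of the period conjecture, to volumes of semi-algebraic sets, are studied in \cite{VS,CVS}. The representation of an individual algebraic function as a residue of a rational one goes back at least to Furstenberg \cite{Fu} and Denef--Lipshitz \cite{DL}. What is new here is the transfer of relations. The function $1-u+ut$ used below is the linear clutching function of Atiyah and Bott \cite{AB}. The use of traces to pass from \'etale to Zariski neighbourhoods is familiar from Voevodsky's work \cite{Vo}.

\subsection{Preliminaries}
Let $\mathcal O\in\{\A,\R\}$. We write $f\sim g$ for equality in $P(\mathcal O)$. The letters $x,y,s$ stand for some of the variables $x_j$.

\begin{lemma}\label{l:closed}
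\begin{enumerate}
\item If $g,h\in\mathcal O$ and $\pa_yg=\pa_xh$, then
$$g|_{y=1}-g|_{y=0}\sim h|_{x=1}-h|_{x=0}.$$
\item The class of a function does not change under an injective renaming of its variables.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the difference of the two sides is $S_x(h)-S_y(g)$. For (2) it suffices to replace one variable $x$ of $f$ by an unused variable $y$. Apply (1) to $g=yf(xy)$ and $h=xf(xy)$.
\end{proof}

Item (2) shows that the product on $P(\mathcal O)$ is well-defined.

Let $T$ be the unit circle. Let $\mathcal O\{t\}$ be the ring of fractions $P/Q$, where $P,Q\in\mathcal O_n[t]$ for some $n$ and $Q$ has no zeros on $\square^n\times T$. The four paths $\gamma_a(y)=i^a(1+iy)/(1-iy)$, $a=0,\dots,3$, go once around $T$. For $\Phi\in\mathcal O\{t\}$ and an unused variable $y$ put
$$\br\Phi=\sum_{a=0}^3\Phi|_{t=\gamma_a(y)}\cdot\gamma_a'(y)\in\mathcal O.$$

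\begin{lemma}\label{l:bracket}
Let $\Phi,\Psi\in\mathcal O\{t\}$ and $f\in\mathcal O$.
\begin{enumerate}
\item We have $\br{f/t}\sim2i\bpi f$, $\br{S_j\Phi}\sim0$ and $\br{\pa_t\Psi}\sim0$.
\item If $\pa_s\Phi=\pa_t\Psi$, then $\br{\Phi|_{s=1}}\sim\br{\Phi|_{s=0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\gamma_a'/\gamma_a=2i/(1+y^2)$ and $\br{S_j\Phi}=S_j\br\Phi$. The function $G=\sum_a\Psi|_{t=\gamma_a(y)}$ takes the same value at $y=0$ and $y=1$, so $\br{\pa_t\Psi}=S_y(G)$. In (2) we have $\Phi|_{s=1}-\Phi|_{s=0}=\pa_t\Psi-S_s\Phi$.
\end{proof}

Put $K=k(x_1,\dots,x_n)$. For a finite extension $L/K$, let $B=B_L$ be the integral closure of $\R_n$ in $L$. It is a finite $\R_n$-module. Let $Y=Y_L$ be the set of $k$-algebra homomorphisms $q\colon B\to\C$ lying over points of $\square^n$. This is a compact space, and the map $Y\to\square^n$ has finite fibres. We regard elements of $B$ as continuous functions on $Y$. We use $\Tr$ and $N$ for the trace and the norm of $L/K$, also after adjoining variables.

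\begin{lemma}\label{l:trace}
\begin{enumerate}
\item Let $B_1$ be an integrally closed domain, let $B_2$ be its integral closure in a finite extension of $\Frac B_1$, and let $\chi\in B_1[Z]$ be the characteristic polynomial of $b\in B_2$. Let $q$ be a homomorphism from $B_1$ to an algebraically closed field. Then each root of $q(\chi)$ equals $q'(b)$ for some extension $q'$ of $q$ to $B_2$.
\item If $b,w\in B[s,t]$ and $w$ has no zeros on $Y\times[0,1]\times T$, then $\Tr(b/w)\in\R\{t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $\chi$ is a power of the minimal polynomial $\mu$ of $b$, and $B_1[b]=B_1[Z]/(\mu)$. So a root gives an extension of $q$ to $B_1[b]$, which extends to $B_2$ by integrality.

Applying (1) to $\R_n[s,t]\subset B[s,t]$, we see that $N(w)$ has no zeros on $\square^{n+1}\times T$. Since $N(w)/w\in B[s,t]$, we have $N(w)\Tr(b/w)\in\R_n[s,t]$.
\end{proof}

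\subsection{Definition of the map $\rho$}

\begin{definition}\label{d:cutoff}
Let $f\in L$ and let $e\colon Y\to\{0,1\}$ be a function. A \emph{cutoff} for $(f,e)$ is a polynomial $w\in B[t]$ such that
\begin{enumerate}
\item $f(w-1)\in B[t]$;
\item $\operatorname{Re}\bigl(t^{-e(q)}w(q,t)\bigr)>0$ for all $q\in Y$ and $t\in T$.
\end{enumerate}
For such $w$ we put $\Phi(f,w)=\Tr(f\,\pa_tw/w)$.
\end{definition}

By Lemma \ref{l:trace} we have $\Phi(f,w)\in\R\{t\}$.

Suppose now that $L\subset\Frac\A_n$. A meromorphic germ which is integral over the holomorphic germs is holomorphic, so $B\subset\A_n$. Evaluation of functions gives a continuous section $\sigma\colon\square^n\to Y$. We call its image \emph{the distinguished sheet} and denote its characteristic function by $e_L$.

Given $f\in\A_n$, choose such a field $L$ containing $f$ and a cutoff $w$ for $(f,e_L)$. We set
\begin{equation}\label{e:rho}
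\rho(f)=\br{\Phi(f,w)}\in P(\R).
\end{equation}
For example, for $f=\sqrt2$ one can take $w=1+(t-1)(2+\sqrt2)/4$, which gives $\Phi(f,w)=8/(t^2+6t+1)$.

\subsection{Plan of the paper}
In Section \ref{s:well} we show that \eqref{e:rho} defines a map on $P(\A)$. Section \ref{s:periods} contains the proofs of Theorem \ref{t:main}, Corollary \ref{c:KZ} and Proposition \ref{p:sqrt}. Theorem \ref{t:series} is proved in Section \ref{s:series}.

\section{The map $\rho$ is well-defined}\label{s:well}
In this section $\sim$ means equality in $P(\R)$. We establish the following result.

\begin{theorem}\label{t:well}
For $f\in L\cap\A_n$ there exists a cutoff for $(f,e_L)$. The class \eqref{e:rho} does not depend on $w$, $L$ and $n$, and it defines a $k$-linear map $P(\A)\to P(\R)$.
\end{theorem}

\subsection{The distinguished sheet}
Fix a finite extension $L\subset\Frac\A_n$ of $K$. The first lemma is the normalization argument of Artin and Mazur \cite{AM}.

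\begin{lemma}\label{l:sheet}
Let $p\in\square^n$ and $\q=\ker\sigma(p)\subset B$. Then $B$ is \'etale over $\R_n$ at $\q$, and $L\cap\A_n\subset B_\q$. The function $e_L$ is continuous.
\end{lemma}

\begin{proof}
The ring $B$ is a localization of the integral closure $B^\circ$ of $k[x_1,\dots,x_n]$ in $L$. The scheme $\spec(B^\circ\otimes_k\C)$ is normal of pure dimension $n$. By Zariski's theorem on analytic normality, its completed local ring $\widehat B$ at $\sigma(p)$ is a domain of dimension $n$. Taylor expansion at $p$ gives a map $\widehat B\to\C[[x-p]]$ which is left inverse to the structure map. A surjection between noetherian local domains of equal dimension is an isomorphism. This proves the \'etaleness.

Let $f=a/b\in\A_n$ with $a,b\in B$. Then $a\in b\widehat B$. Since $B_\q\to\widehat B$ is faithfully flat, we get $a\in bB_\q$.

The map $Y\to\square^n$ is a local homeomorphism at each $\sigma(p)$, so the distinguished sheet is open. It is closed because it is compact.
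\end{proof}

\begin{lemma}\label{l:approx}
Let $I\subset B$ be an ideal without zeros on the distinguished sheet, and let $\eps>0$. There is $u\in I$ with $|u-e_L|<\eps$ on $Y$.
\end{lemma}

\begin{proof}
Let $p\in\square^n$. The ring $B\otimes_k\C$ surjects onto the functions on the finite fibre of $Y$ over $p$, and some element of $I$ is non-zero at $\sigma(p)$. So some $u_p\in I\otimes_k\C$ equals $e_L$ on this fibre. The set where $|u_p-e_L|\geq\eps/2$ is compact, so it misses the fibres over a neighbourhood of $p$.

Take a finite partition of unity $\phi_\alpha$ subordinate to these neighbourhoods. Then $|\sum\phi_\alpha u_{p_\alpha}-e_L|<\eps/2$. Now approximate the $\phi_\alpha$ by polynomials and all complex coefficients by elements of $k$.
\end{proof}

\begin{lemma}\label{l:exist}
Let $f_1,\dots,f_r\in L\cap\A_n$ and $0<\eps\leq1/2$. There is $u\in B$ with $|u-e_L|<\eps$ such that $f_au\in B$ and $f_a\pa_ju\in B$ for all $a,j$. The polynomial $w=1+(t-1)u$ is a cutoff for each $(f_a,e_L)$.
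\end{lemma}

\begin{proof}
Let $b_\beta$ be finitely many generators of the $\R_n$-module $B$. Let $J$ be the ideal of those $b\in B$ for which all $bf_a$ and all $b\,\pa_jb_\beta$ lie in $B$. Since $\pa_jb_\beta\in L\cap\A_n$, Lemma \ref{l:sheet} shows that $J$ has no zeros on the distinguished sheet. Also $J\cdot\pa_jB\subset B$.

Take $u\in J^3$ as in Lemma \ref{l:approx}. By the Leibniz rule, $f_a\pa_ju$ is a sum of terms $(f_ab)(b'\pa_jb'')$ with $b,b',b''\in J$, so it lies in $B$. Finally, $|w-t^{e_L}|=|t-1||u-e_L|<1$ on $Y\times T$.
\end{proof}

\begin{lemma}\label{l:roots}
Let $L\subset L'\subset\Frac\A_n$ be a finite extension. Let $u'\in B_{L'}$ satisfy $|u'-e_{L'}|<\eps\leq1/2$, and let $\chi\in B[Z]$ be its characteristic polynomial over $L$. For $q\in Y$, exactly $e_L(q)$ roots of $q(\chi)$, counted with multiplicity, lie within $\eps$ of $1$. The other roots lie within $\eps$ of $0$.
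\end{lemma}

\begin{proof}
By Lemma \ref{l:trace}, each root is a value of $u'$ at a point over $q$. The distinguished sheet of $Y_{L'}$ maps bijectively onto that of $Y$. This settles the case $e_L(q)=0$.

For $q=\sigma(p)$, the number of roots near $1$ is locally constant in $p$, and hence constant. The cube is Zariski dense, so we may choose $p$ over which $B$ and $B_{L'}$ are \'etale. Then the roots are the values of $u'$ at the points over $q$, each taken once. Exactly one of these points lies on the distinguished sheet.
\end{proof}

\subsection{Independence of the choices}
In the next lemma, $L/K$ is any finite extension and $e$ is arbitrary.

\begin{lemma}\label{l:homotopy}
If $w_0,w_1$ are cutoffs for $(f,e)$, then $\br{\Phi(f,w_0)}\sim\br{\Phi(f,w_1)}$. If $e=0$, this class is zero.
\end{lemma}

\begin{proof}
The polynomial $w=(1-s)w_0+sw_1$ has no zeros on $Y\times[0,1]\times T$, and $f\pa_tw$ and $f\pa_sw$ lie in $B[s,t]$. By Lemma \ref{l:trace}, the functions
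$$\Phi=\Tr(f\,\pa_tw/w),\qquad\Psi=\Tr(f\,\pa_sw/w)$$
belong to $\R\{t\}$. Since $\pa_s\Phi=\pa_t\Psi$, Lemma \ref{l:bracket} gives the first claim. If $e=0$, we can take $w_0=1$.
\end{proof}

For $f\in L\cap\A_n$, denote the class \eqref{e:rho} for the moment by $\rho_L(f)$.

\begin{lemma}\label{l:field}
If $L\subset L'\subset\Frac\A_n$ is a finite extension, then $\rho_{L'}(f)=\rho_L(f)$.
\end{lemma}

\begin{proof}
Let $d=[L':L]$. Choose $u'\in B_{L'}$ and $w'=1+(t-1)u'$ as in Lemma \ref{l:exist}, and put $w=N_{L'/L}(w')\in B[t]$.

The polynomial $w-1$ is a combination of the elementary symmetric functions of positive degree in the conjugates of $u'$. Since $u'$ and $fu'$ are integral, we have $f(w-1)\in B[t]$. By Lemma \ref{l:roots}, $t^{-e_L(q)}w(q,t)$ is a product of $d$ numbers, each within $2\eps$ of $1$. So $w$ is a cutoff for $(f,e_L)$ when $\eps$ is small. It remains to note that
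$$\Tr_{L'/K}(f\,\pa_tw'/w')=\Tr_{L/K}(f\,\pa_tw/w).\qedhere$$
\end{proof}

Any two choices of $L$ lie in a third, so $\rho(f)$ does not depend on $L$. If we add a variable $x$, we can use the field $L(x)$ and the same $w$, so $\rho(f)$ does not depend on $n$. Finitely many functions have a common cutoff by Lemma \ref{l:exist}. Thus $\rho\colon\A\to P(\R)$ is a well-defined $k$-linear map.

\subsection{The Stokes relations are preserved}
Fix $f\in L\cap\A_n$ and an index $j\leq n$. Choose $u$ and $w=1+(t-1)u$ by Lemma \ref{l:exist}, applied to $f$ and $\pa_jf$. Put
$$\Phi=\Phi(f,w)=\Tr(fu/w).$$

\begin{lemma}\label{l:derivative}
The function $\br{\pa_j\Phi}$ represents $\rho(\pa_jf)$.
\end{lemma}

\begin{proof}
The trace commutes with derivations. Therefore
$$\pa_j\Phi=\Phi(\pa_jf,w)+\pa_t\Tr(f\,\pa_jw/w).$$
The last trace lies in $\R\{t\}$ because $f\pa_ju\in B$. We conclude by Lemma \ref{l:bracket}.
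\end{proof}

\begin{lemma}\label{l:face}
For $c\in\{0,1\}$, the function $\br{\Phi|_{x_j=c}}$ represents $\rho(f|_{x_j=c})$.
\end{lemma}

\begin{proof}
Let $\p=(x_j-c)\subset\R_n$, and let $\overline K$ be its residue field. Let $\fP_0,\dots,\fP_r$ be the primes of $B$ over $\p$, with ramification indices $m_\nu$ and residue fields $L_\nu$. We number them so that $\fP_0$ is the kernel of the restriction of functions in $B\subset\A_n$ to $x_j=c$. A subscript $\nu$ on an element denotes its reduction modulo $\fP_\nu$.

The module $B_\p$ is free over the discrete valuation ring $(\R_n)_\p$, and $L_\nu$ occurs $m_\nu$ times in a composition series of $B_\p/\p B_\p$. Since $N(w)$ is non-zero modulo $\p$, we obtain
\begin{equation}\label{e:face}
\Phi|_{x_j=c}=\sum_{\nu=0}^rm_\nu\Tr_{L_\nu/\overline K}\bigl((fu)_\nu/w_\nu\bigr).
\end{equation}

There are natural maps $Y_{L_\nu}\to Y$. Let $p$ be a point of the face and $\q=\ker\sigma(p)$. By Lemma \ref{l:sheet}, $B_\q/\p B_\q$ is a regular local ring. Consequently $m_0=1$, the prime $\fP_0$ is the only $\fP_\nu$ contained in $\q$, and $B/\fP_0$ is normal at $\q$. So the pullback of $e_L$ to $Y_{L_0}$ is $e_{L_0}$, and its pullback to $Y_{L_\nu}$ is zero for $\nu\geq1$.

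The function $f$ lies in $B_{\fP_0}$ and reduces to $f|_{x_j=c}$. Hence $w_0$ is a cutoff for $(f|_{x_j=c},e_{L_0})$, and the term $\nu=0$ of \eqref{e:face} gives $\rho(f|_{x_j=c})$.

Let $\nu\geq1$. If $u_\nu=0$, the corresponding term does not depend on $t$. It is then a derivative with respect to $t$, and it contributes zero by Lemma \ref{l:bracket}. If $u_\nu\ne0$, put $g=(fu)_\nu/u_\nu\in L_\nu$. Then $w_\nu$ is a cutoff for $(g,0)$, and the term equals $m_\nu\Phi(g,w_\nu)$. It contributes zero by Lemma \ref{l:homotopy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:well}]
Only the vanishing of $\rho(S_jf)$ is left. By Lemmas \ref{l:derivative} and \ref{l:face}, this class is represented by $\br{S_j\Phi}\sim0$.
\end{proof}

\section{The map $\rho$ and the period conjecture}\label{s:periods}

\subsection{The two compositions}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $f\in\R_n$ take $L=K$ and $w=t$. This gives $\rho\iota(f)=\br{f/t}=2i\bpi f$.

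Now let $f\in\A_n$. Choose $L$, $u$ and $w=1+(t-1)u$ as in Lemma \ref{l:exist}, and regard $B$ as a subring of $\A_n$. Write
$$\Phi(f,w)=f\,\pa_tw/w+\Phi',\qquad w^*=N(w)/w\in B[t].$$
Let $\tau,\tau'$ run over the $K$-embeddings of $L$ into an algebraic closure, other than the inclusion. We have
$$w^*\Phi'=\sum_\tau\tau(fu)\prod_{\tau'\ne\tau}\tau'(w).$$
This polynomial has integral coefficients and lies in $L(t)$, so it lies in $B[t]$.

By Lemma \ref{l:roots} for the extension $K\subset L$, the value $w^*(p,t)$ is a product of factors $1+(t-1)\lambda$ with $|\lambda|<1/2$. So $w^*$ has no zeros for $p\in\square^n$ and $|t|\leq1$. Therefore $s\Phi'(st)$ and $t\Phi'(st)$ belong to $\A\{t\}$. They satisfy
$$\pa_s\bigl(s\Phi'(st)\bigr)=\pa_t\bigl(t\Phi'(st)\bigr).$$
By Lemma \ref{l:bracket}, $\br{\Phi'}=0$ in $P(\A)$.

The polynomial $v=(1-s)w+st$ has no zeros on $\square^{n+1}\times T$, because $\operatorname{Re}(v/t)>0$. Applying Lemma \ref{l:bracket} to $f\pa_tv/v$ and $f\pa_sv/v$, we get in $P(\A)$
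$$\iota\rho(f)=\br{f\,\pa_tw/w}=\br{f/t}=2i\bpi f.\qedhere$$
\end{proof}

\subsection{Cubes and polydiscs}
Ayoub works with the subring $\mathcal D\subset\A$ of functions which are holomorphic near the closed unit polydisc. His ring of effective periods is $P(\mathcal D)=\mathcal D/\sum S_j(\mathcal D)$.

\begin{lemma}\label{l:disc}
The map $P(\mathcal D)\to P(\A)$ is bijective.
\end{lemma}

\begin{proof}
Single out a variable $x$. For rational $0\leq a<b\leq1$ put $f_{a,b}=(b-a)f(a+(b-a)x)$. For rational $b<c\leq1$ let
$$\phi=a+x\bigl(b-a+y(c-b)\bigr).$$
Lemma \ref{l:closed}, applied to $f(\phi)\pa_x\phi$ and $f(\phi)\pa_y\phi$, gives $f_{a,c}\sim f_{a,b}+f_{b,c}$. The polynomials $\phi$ and $xy$ map the closed unit bidisc to the closed unit disc. So this argument works in $P(\mathcal D)$ as well as in $P(\A)$.

It follows that in both quotients $f$ has the same class as
$$U_Mf=M^{-n}\sum_{a\in\{0,\dots,M-1\}^n}f\bigl((x+a)/M\bigr).$$
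For $f\in\A_n$ and large $M$ we have $U_Mf\in\mathcal D$. This gives surjectivity. A telescoping sum shows that $U_MS_j(g)=S_j(M\,U_Mg)$. So for large $M$ the operator $U_M$ turns a relation in $\A$ into a relation in $\mathcal D$. This gives injectivity.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{c:KZ}]
Let $\R_\Q\subset\R$ be the subring of functions with rational coefficients. Multiplying a denominator by its complex conjugate, we see that $\R=\R_\Q\oplus i\R_\Q$. The operators $S_j$ respect this decomposition, and integration is real on $\R_\Q$. So integration is injective on $P(\R)[\bpi^{-1}]$ if and only if it is injective on $P(\R_\Q)[\bpi^{-1}]$. The first property is the period conjecture, by Theorem \ref{t:main}. The second is the statement of the corollary.

If integration is injective on $P(\A)$, then $\int f=0$ implies $\iota(f)=0$, and so $2i\bpi f=\rho\iota(f)=0$.
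\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sqrt}]
We use the action of the motivic Galois group of $k$ on formal periods and the weight filtration on Nori motives \cite{HM}.

Let $f=P/Q\in\R_n$. Let $U\subset\mathbb A^n_k$ be the complement of $Q=0$, and let $D\subset U$ be the union of the hyperplanes $x_j=0,1$. The class of $f$ is a formal period of $H^n(U,D)$. So the representation which it generates is a subquotient of the Betti homology $H_n(U,D)$.

The motive $H^n(U,D)$ is an iterated extension of subquotients of the groups $H^a(V)$, where $V$ is $U$ or an intersection of components of $D$. These $V$ are smooth, so $H^a(V)$ has weights $\geq a$. They are open in affine spaces, so the group acts trivially on $H^0(V)$. Hence every irreducible constituent of weight zero is trivial. But $\sqrt2$ spans the non-trivial character of $\operatorname{Gal}(k(\sqrt2)/k)$, which has weight zero.
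\end{proof}

\section{The case of power series}\label{s:series}
From now on $k$ is any field of characteristic zero. Our starting point is the following theorem.

\begin{theorem}[{Ayoub \cite[\S1]{Ay19}}]\label{t:Ayoub}
If $F$ is an algebraic series with $\int F=0$, then \eqref{e:cert} holds, after increasing $m$ and $n$, for some algebraic series $G_j,H_j$.
\end{theorem}

We will make this certificate rational by the construction of Section \ref{s:well}. Approximation on the cube is replaced by congruence modulo $\vp$.

\subsection{Cutoffs for series}
The roles of $\R_n$ and of the holomorphic germs are played by
$$A=(1+\vp C[\vp])^{-1}C[\vp]\quad\text{and}\quad\widehat A=C[[\vp]].$$
Let $A^+$ be the ring defined like $A$, with one more variable $s$ of type $z$ and one more variable $t$ of type $t_j$. These two variables are fixed for the rest of the section. For $F,F'\in A^+$ write $F\sim F'$ if $F-F'$ has the form \eqref{e:cert} with $G_j,H_j\in A^+$.

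For $\Phi\in A^+$ put $\br\Phi=t\Phi$. Then Lemma \ref{l:bracket} holds by definition, except that now $\br{f/t}=f$. We also have $\br{t_j\pa_{t_j}\Phi}\sim0$.

Let $L$ be a finite extension of $K=\Frac A$, and let $B$ be the integral closure of $A$ in $L$. Let $Y$ be the set of $k$-algebra homomorphisms $B\to\overline k$ which kill $\vp$. We define cutoffs as in Definition \ref{d:cutoff}, with condition (2) replaced by
$$w(q,t)=t^{e(q)}\quad\text{for all }q\in Y.$$
This condition is preserved by the interpolation $(1-s)w_0+sw_1$, for every $s\in\overline k$.

If $L\subset\Frac\widehat A$, then $B\subset\widehat A$, since $\widehat A$ is regular. Put $\n=B\cap\vp\widehat A$, so that $B/\n=C$. The distinguished sheet is the set of points of $Y$ which kill $\n$, and $e_L$ is its characteristic function.

\begin{lemma}\label{l:formal}
\begin{enumerate}
\item If $b,w\in B[s,t]$ and $w$ has no zeros on $Y\times\overline k\times\overline k^\times$, then $\Tr(b/w)\in A^+$.
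\end{enumerate}
Assume in addition that $L\subset\Frac\widehat A$.
\begin{enumerate}\setcounter{enumi}{1}
\item For each maximal ideal $\q\supset\n$, the ring $B$ is \'etale over $A$ at $\q$, and $L\cap\widehat A\subset B_\q$. The function $e_L$ is given by an idempotent of $B/\vp B$, and $e_L(B/\vp B)=C$.
\item An ideal $I\subset B$ with $I+\n=B$ contains an element $u\equiv e_L\pmod\vp$.
\item Let $L\subset L'\subset\Frac\widehat A$ have degree $d$, and let $u'\in B_{L'}$ be congruent to $e_{L'}$ modulo $\vp$. At $q\in Y$, the characteristic polynomial of $u'$ over $L$ equals $Z^{d-e_L(q)}(Z-1)^{e_L(q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{l:trace}(1) and the Nullstellensatz, $N(w)$ reduces modulo $\vp$ to a unit of $C[s,t^{\pm1}]$. So $N(w)$ is a unit of $A^+$. As before, $N(w)\Tr(b/w)\in A[s,t]$.

(2) Let $\p=\q\cap A$. The inclusion $B\subset\widehat A$ gives a left inverse to the map of completed local rings $\widehat{A_\p}\to\widehat{B_\q}$. These rings are domains of the same dimension, so the map is an isomorphism. The first two claims follow as in Lemma \ref{l:sheet}. The section $\spec C\to\spec B/\vp B$ lands in the \'etale locus, so it is an open and closed immersion. This gives the idempotent.

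(3) Multiply a lift of $e_L$ by an element of $I$ which is congruent to $1$ modulo $\n$.

(4) If $e_L(q)=0$, then all roots vanish by Lemma \ref{l:trace}(1). For the distinguished sheet, it suffices to compute the polynomial modulo $\n$. The module $(B_{L'})_\n$ is free over the discrete valuation ring $B_\n$, whose residue field is $\Frac C$. On the reduction of this module, $u'$ acts as the idempotent $e_{L'}$. By (2), this idempotent has rank one.
\end{proof}

\subsection{The certificate can be chosen rational}

\begin{proof}[Proof of Theorem \ref{t:series}]
The right side of \eqref{e:cert} has integral zero. We prove the converse.

Items (1)--(4) of Lemma \ref{l:formal} replace Lemmas \ref{l:trace}(2), \ref{l:sheet}, \ref{l:approx} and \ref{l:roots}. With these replacements, the proofs of Lemmas \ref{l:exist} and \ref{l:homotopy}--\ref{l:face} apply to algebraic elements of $\widehat A$. Each estimate on $Y$ becomes an equality there. In particular, in Lemma \ref{l:field} item (4) gives $N_{L'/L}(w')(q,t)=t^{e_L(q)}$. In Lemmas \ref{l:exist} and \ref{l:derivative}, the derivation $\pa_j$ can be either $\pa_{z_j}$ or $t_j\pa_{t_j}$. Lemma \ref{l:face} is used only for the faces $z_j=0,1$.

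So $\rho(f)=t\Tr(f\,\pa_tw/w)$ defines a $k$-linear map from the algebraic elements of $\widehat A$ to $A^+/\!\sim$. It kills $S_j(G)$ and $t_j\pa_{t_j}H$ for all algebraic $G,H\in\widehat A$. For $f\in A$ we can take $L=K$ and $w=t$, which gives $\rho(f)=f$.

Let $F$ be rational with $\int F=0$. By Theorem \ref{t:Ayoub}, we have \eqref{e:cert} with algebraic $G_j,H_j$. Take $m$ and $n$ large enough to include all the variables of this identity. Multiplication by $\vp$ commutes with all the operators involved, so we may assume that $F\in A$ and $G_j,H_j\in\widehat A$. Applying $\rho$ to \eqref{e:cert}, we get $F\sim0$. This is a rational certificate.
\end{proof}

\begin{remark}
The proof shows that a rational certificate needs at most two more variables than an algebraic one, namely $s$ and $t$.
\end{remark}

\end{document}
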